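\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\hbar}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Copt}{\mathscr{C}_{\mathrm{opt}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\jb}[1]{\langle #1\rangle}
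\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\supp}{supp}

\title{The Optimal Exponential Rate in Analytic Bohr-Sommerfeld Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=p^w(x,\h D_x)$ be self-adjoint on $L^2(\R)$, with a symbol holomorphic near the tube $|\Im(x,\xi)|\leq r$. Near a regular connected energy curve, Duraffour proved that the Bohr-Sommerfeld series gives the eigenvalues of $P$ up to $\O(e^{-\sC/\h})$, for some unspecified $\sC>0$. We obtain an explicit constant, defined by the chords of the complex energy curve. For generic curves and all small $r$, we prove that it is exactly the best constant valid for all symbols with nearly the same complex curve. For every curve, this best constant is
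\[
\frac{\pi}{2}\,r^2-\frac{4}{9\pi}\,\kappa^2r^4+o(r^4),\qquad r\to0,
\]
where $\kappa$ is the maximal curvature of the real energy curve.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Bohr-Sommerfeld} rule states that the eigenvalues of a one-dimensional operator $P=p^w(x,\h D_x)$ are close to the energies whose classical orbit encloses an area $2\pi\h(k+\frac12)$. Near a regular closed orbit this is the first term of a full expansion in $\h$, as shown by Helffer and Robert \cite{HR}; see \cite{VN} for a survey. The expansion diverges in general. When $p$ is analytic, a suitable truncation has an error $\O(e^{-\sC/\h})$. This is the main theorem of Duraffour \cite{Du}, who relates it to the work of G\'erard and Sj\"ostrand \cite{GS} and points out that his precision is not optimal.

Exponential accuracy is also known for several components and for non-self-adjoint perturbations in the Berezin-Toeplitz setting (Deleporte and Le Floch \cite{DL}), and near elliptic critical points (Hitrik and Zworski \cite{HZ}, R\'eguer \cite{Re}). In all these results $\sC$ is a small unspecified number. Its value matters, since it decides which exponentially small effects can be told apart from the error of the expansion. For Schr\"odinger operators, the exact WKB method \cite{Vo,DDP,Ni} locates the singularities of the Borel transform of the series, but it rests on the second order differential equation. We know of no determination of $\sC$ for general symbols.

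The goal of this article is to determine this constant. Theorem \ref{th1} gives an explicit value, and Theorem \ref{th2} shows that it cannot be improved for thin tubes and generic curves.

\subsection{Formulation of the Problem}

\subsubsection{Assumptions on the symbol}
We write $Z=X+iY$ for points of $\C^2$, with $X,Y\in\R^2$. The dot product is bilinear, $J(x,\xi)=(-\xi,x)$, and $U_r=\{|Y|<r\}$. An \emph{order function} is a positive function $\mu$ on $\R^2$ with $\mu(X)\leq C\jb{X-X'}^{C}\mu(X')$. We fix an order function $\m$ with $\inf\m>0$, an energy $E_0$ and a width $r>0$. We set
\[
\sE=\{p=E_0\}\cap\R^2,\qquad \Sigma=\{p=E_0\}\cap\overline{U_r},
\]
and we assume the following for some $r_*>r$.
\begin{enumerate}[label=\textit{H.\arabic*},ref=\textit{H.\arabic*}]
\item\label{H1} \textit{Holomorphy}: $p$ is holomorphic in $U_{r_*}$, real on $\R^2$, and $|p(Z)|\leq C\m(X)$.
\item\label{H2} \textit{Ellipticity}: for $|X|$ large, $p(X)>E_0$ and $|p(Z)-E_0|\geq\m(X)/C$ in $U_{r_*}$.
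\item\label{H3} \textit{Real curve}: $\sE$ is nonempty and connected, and $\nabla p\neq0$ on $\sE$.
\item\label{H4} \textit{Transversality}: $\nabla p(Z)\cdot JY\neq0$ for all $Z\in\Sigma$ with $Y\neq0$.
\end{enumerate}
The last assumption says that $|Y|$ has no critical point on $\Sigma\setminus\sE$. It is automatic for small $r$, by Corollary \ref{cor}. Hence every symbol considered in \cite{Du} satisfies \ref{H1}--\ref{H4}, at each energy of its interval, for some $r>0$.

Let $A(E)$ be the area enclosed by the real curve $\{p=E\}$, let $T(E)=A'(E)$ be its period, and put $I_0=A(E_0)$. By \cite[Theorem 1.4]{Du}, for small $\h$ the spectrum of $P$ near $E_0$ consists of simple eigenvalues $\lambda_k(\h)$, which can be labelled so that, uniformly,
\begin{equation}\label{eq:BS}
\lambda_k(\h)\sim\sum_{n\geq0}\Lambda_n(I)\h^n,\qquad I=2\pi\h(k+\tfrac12),\qquad\Lambda_0=A^{-1},\quad\Lambda_1=0 .
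\end{equation}

\begin{definition}[Rate]
The symbol $p$ \emph{has rate} $\sC>0$ if there is a constant $C$ such that, for all small $\h$, all $k$ with $I=2\pi\h(k+\frac12)$ in a fixed neighbourhood of $I_0$, and all $N\geq0$,
\begin{equation}\label{eq:rate}
\Bigl|\lambda_k(\h)-\sum_{n<N}\Lambda_n(I)\h^n\Bigr|\leq C\,N!\,\Bigl(\frac{\h}{\sC}\Bigr)^N .
\end{equation}
\end{definition}

The choice $N=\lfloor\sC/\h\rfloor$ then gives an error $\O(\h^{-1/2}e^{-\sC/\h})$. Comparing the orders $N$ and $N+1$ also gives $|\Lambda_N(I)|\leq C\,N!/\sC^N$. In these terms, the theorem of \cite{Du} says that $p$ has some positive rate.

\subsubsection{Statement of the Main Theorems}
For $w\in\C$ with $|\Im w|\leq2r$, let
\[
\beta(w)=\sqrt{r^2-(\Im w)^2/4}.
\]

\begin{definition}[Chords]
A \emph{$w$-chord of height} $y\in[0,\beta(w)]$ is a pair of points of $\Sigma$ of the form
\[
Z_\pm=X+iyJu\pm\tfrac w2u,\qquad X,u\in\R^2,\quad|u|=1 .
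\]
For $w=0$ we also require $\nabla p(Z_\pm)\cdot u=0$. Let $\gamma(w)$ be the largest height of a $w$-chord, or $0$ if there is none. Let $\ell(\theta)\in(0,\infty]$ be the first $s\geq0$ with $\gamma(se^{i\theta})=\beta(se^{i\theta})$. We define
\begin{equation}\label{eq:S}
\sS=\inf_{\theta\in\R}\int_0^{\ell(\theta)}(\beta-\gamma)(se^{i\theta})\,ds .
\end{equation}
\end{definition}

Equivalently, the chords are the solutions of
\begin{equation}\label{eq:chord}
p(Z_-)=E_0,\qquad\int_{-1/2}^{1/2}\nabla p(X+iyJu+\tau wu)\cdot u\,d\tau=0 .
\end{equation}
Since $\Sigma$ is compact, $\gamma$ is upper semicontinuous. Assumption \ref{H4} means that $\gamma(0)=0$. Thus $\sS>0$, and $\theta=\pi/2$ shows that $\sS\leq\pi r^2/2$. The number $\sS$ depends only on $r$ and $\Sigma$.

\begin{theorem}\label{th1}
Under \ref{H1}--\ref{H4}, the symbol $p$ has rate $\sC$ for every $\sC<\min(\sS,I_0)$. In particular, for every such $\sC$ and $I=2\pi\h(k+\frac12)$ near $I_0$,
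\[
\lambda_k(\h)=\sum_{n<\sC/\h}\Lambda_n(I)\h^n+\O(e^{-\sC/\h}).
\]
\end{theorem}

No smallness of $r$ is assumed here. A bound on two derivatives is enough to make the constant fully explicit.

\begin{corollary}\label{cor}
There is an absolute constant $c_0>0$ with the following property. Assume \ref{H1}--\ref{H3}, that $\nabla p\neq0$ on $\Sigma$, and that
\[
|\nabla^2p(Z')|\leq K|\nabla p(Z)|\quad\text{for }Z\in\Sigma,\ Z'\in\overline{U_r},\ |Z-Z'|\leq5r .
\]
If $Kr\leq c_0$, then \ref{H4} holds and $p$ has rate $\frac\pi2r^2-K^2r^4$.
\end{corollary}

A particular symbol, such as the harmonic oscillator, may have every rate. We therefore ask for the best rate that is guaranteed by the tube and by an arbitrarily accurate knowledge of $\Sigma$.

\begin{definition}[Optimal Rate]
We denote by $\Copt$ the supremum of the numbers $\sC$ with the following property. Whenever $\tilde p$ satisfies \ref{H1}--\ref{H4} for some $r_*>r$ and has the same curve $\Sigma$ as $p$, every real symbol close enough to $\tilde p$ in the norm $\sup_{U_{r_*}}|\cdot|/\m$ has rate $\sC$.
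\end{definition}

The exact form of our second result uses one more assumption. It holds for generic curves, and also for all ellipses.
\begin{enumerate}[label=\textit{H.\arabic*},ref=\textit{H.\arabic*},start=5]
\item\label{H5} Either $\sE$ is a circle, or the absolute value of its curvature has a non-degenerate maximum, attained at a single point up to the isometries preserving $\sE$, and the tangent at that point is not parallel to the tangent at any point of zero curvature.
\end{enumerate}

\begin{theorem}\label{th2}
Let $p$ satisfy \ref{H1}--\ref{H3} in some tube, and let $\kappa$ be the maximum of the absolute value of the curvature of $\sE$. As $r\to0$, both $\Copt$ and $\sS$ equal
\[
\frac\pi2r^2-\frac4{9\pi}\kappa^2r^4+o(r^4).
\]
If \ref{H5} holds, then $\Copt=\sS$ for all sufficiently small $r$.
\end{theorem}

\begin{remark}
In Corollary \ref{cor} and Theorem \ref{th2} we have $I_0>\sS$, so $I_0$ plays no role. We do not know whether it can be removed from Theorem \ref{th1}. We also leave open whether $\Copt=\sS$ for wide tubes, or for the curves excluded by \ref{H5}.
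\end{remark}

\subsection{Outline of the Proof}
For Theorem \ref{th1} we construct no WKB quasimode. We construct instead the Weyl symbol of an operator that sends one eigenfunction to the next, as in Heisenberg's matrix mechanics (see \cite{GKZL}). We also compute $d\lambda_k/d\h$ by the Hellmann-Feynman formula. Both problems make sense for complex $\h$, once the frequencies of the symbols are cut off at the scale $1/|\h|$. In Section \ref{sec:weights} we introduce exponential weights in the frequency variable. The operators are bounded when the slope of the weight is at most $\beta$, and elliptic when it exceeds $\gamma$. The cut-off therefore changes the solutions by about $e^{-\sS/|\h|}$. After the geometric preparation of Section \ref{sec:geom}, this is proved in Section \ref{sec:ladder}. It gives a recursion for the eigenvalues, which we solve in the Borel plane, as \'Ecalle does for parabolic germs \cite{Ec}.

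For Theorem \ref{th2}, proved in Section \ref{sec:opt}, we perturb $p$ by products of plane waves whose wave vectors form a polygon. The best polygons approximate a circular arc, close to a half circle, and this explains the term $\pi r^2/2$. The role of chords and of areas of polygons in the Weyl calculus goes back to Berry \cite{Be} and Ozorio de Almeida \cite{Oz}. Appendix \ref{app} recalls Dyn'kin's description \cite{Dy} of analytic symbols by almost holomorphic functions of $\h$.

\section{Weighted spaces and the Weyl product for complex $\h$}\label{sec:weights}

\textit{In this section we realize left and right multiplication by $p$ as bounded, almost commuting operators on spaces of symbols.}

Until the end of Section \ref{sec:ladder} we fix $0<S<\sS$. We decrease $r_*>r$ when needed, and $r_1$ denotes a number in $(r,r_*)$. All estimates are uniform for small $\h\in\C$. We write $D=-i\nabla_X$ and $e_\eta(Z)=e^{i\eta\cdot Z}$. The Weyl product is then given by
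\begin{equation}\label{eq:weyl}
e_q\#e_\eta=e^{\frac{i\h}2q\cdot J\eta}\,e_{q+\eta}.
\end{equation}

\subsection{The weights}
The set of $(\theta,s)$ such that $s<\ell(\theta)$ and $\int_0^s(\beta-\gamma)(s'e^{i\theta})ds'>S$ is open, by semicontinuity and Fatou's lemma. Its fibres are nonempty intervals, so it contains the graphs of two smooth periodic functions $\ell_1<\ell_2$. Let $\Omega_j=\{se^{i\theta}:0\leq s\leq\ell_j(\theta)\}$. On $\Omega_2$ we write $\gamma$ as a decreasing limit of smooth functions. By compactness we find $y_0,y_1\in C_c^\infty(\C)$ with $0\leq y_0\leq y_1\leq r$ and
\begin{equation}\label{eq:y}
\gamma<y_0<y_1=\beta\ \text{ on }\Omega_2,\qquad\int_0^{\ell_1(\theta)}(y_1-y_0)(se^{i\theta})\,ds>S\ \text{ for all }\theta .
\end{equation}
For $t\in[0,1]$ we put
\[
y_t=(1-t)y_0+ty_1,\qquad\psi_t(\eta)=\int_0^{\jb\eta}y_t(\h s)\,ds .
\]
Then $|\nabla\psi_t|\leq r$ and $\partial^\alpha\psi_t=\O(\jb\eta^{1-|\alpha|})$.

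Choose smooth functions $\chi,\zeta:\C\to[0,1]$ such that $\chi$ is supported in the interior of $\Omega_2$, $\zeta=0$ on $\Omega_1$, and $\zeta=1$ near $\supp(1-\chi)$. The same letters denote the functions $\chi(\h\jb\eta)$, $\zeta(\h\jb\eta)$ of $\eta$, and the corresponding Fourier multipliers. By \eqref{eq:y},
\begin{equation}\label{eq:gain}
\psi_1-\psi_0\geq S/|\h|\quad\text{on }\supp\zeta .
\end{equation}
The set $\mathbb D=\{\eta:\h\jb\eta\in\Omega_2\}$ is convex. Since $\nabla\psi_t(\eta)$ is orthogonal to $J\eta$, the definition of $\beta$ gives
\begin{equation}\label{eq:adm}
|\nabla\psi_t(\eta)+\tau(\Im\h)J\eta|\leq r\qquad(\eta\in\mathbb D,\ |\tau|\leq\tfrac12).
\end{equation}
Integrating along a segment, we obtain
\begin{equation}\label{eq:jump}
\psi_t(\eta+q)-\psi_t(\eta)+\Re(i\tau\h\,q\cdot J\eta)\leq r|q|\qquad(\eta,\eta+q\in\mathbb D,\ |\tau|\leq\tfrac12).
\end{equation}

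An order function $\mu$ is comparable, uniformly in any tube, to the modulus of the entire function $\exp(\pi^{-1}e^{-X\cdot X}*\log\mu)$. We thus take all order functions, including $\m$, holomorphic and without zeros. For $l\in\{0,1\}$ let $H(\mu,l)$ be the space with the norms
\[
\|f\|_t=e^{(1-t)S/|\h|}\|W_tf\|_{L^2},\qquad W_tf=e^{\psi_t(D)}\jb D^l(\mu f).
\]
For a scalar $\nu$ we put $W_t\nu=\nu$ and $\|\nu\|_t=e^{(1-t)S/|\h|}|\nu|$. For a fixed $\h\neq0$ these norms are all equivalent. We also allow $\h=0$. In that case the prefactor is omitted, $\chi=1$, $\zeta=0$, and $\psi_t=\rho\jb\eta$ with $\rho=y_t(0)\in(0,r]$. Finally, $\mathsf Z$ is the operator $\mu^{-1}\zeta\mu$ on $H(\mu,l)$, and $0$ on scalars, so that $W_t\mathsf ZW_t^{-1}=\zeta$ on functions.

\begin{definition}[Negligible Terms]
A family of elements $f$ is \emph{negligible} if $\sup_t\|f\|_t=\O(1)$. A family of operators $\mathcal R$ is \emph{negligible} if $\|\mathcal Rf\|_{t'}\leq C\|f\|_t$ whenever $0\leq t'\leq t\leq1$.
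\end{definition}

\subsection{The operators}
We use the standard calculus \cite[Sections 18.5--18.6]{Ho3} for the symbols of the next lemma. We write $\mathbf S^l$ for the usual class $S^l_{1,0}$.

\begin{lemma}\label{lem:factor}
Let $a_1,\dots,a_j$ be holomorphic in $U_{r_*}$ and bounded by order functions $\mu_1,\dots,\mu_j$. Let $\epsilon\in\{0,1\}$, and let the \emph{factor} $G(\eta,q_1,\dots,q_j)$ satisfy
\[
|\partial_\eta^\alpha\partial_q^{\alpha'}G|\leq C_{\alpha\alpha'}\jb\eta^{l-\epsilon|\alpha|}e^{r_1\sum|q_i|}.
\]
Then the operator $e_\eta\mapsto(2\pi)^{-2j}\int G(\eta,q)\prod\hat a_i(q_i)\,e_{\eta+\sum q_i}\,dq$ has the form $\sigma(X,D)$, with
\[
|\partial_\eta^\alpha\partial_X^{\alpha'}\sigma|\leq C'_{\alpha\alpha'}\jb\eta^{l-\epsilon|\alpha|}\textstyle\prod\mu_i(X).
\]
\end{lemma}
\begin{proof}
Let $r_1<r_2<r_*$ and let $g$ be supported in the unit ball centred at $q_0\neq0$. Write $\int e^{iX\cdot q}g\,\hat a_i\,dq$ as a convolution of $a_i$ with the inverse Fourier transform of $g$, and shift the contour by $ir_2q_0/|q_0|$. This bounds the integral by $Ce^{-r_2|q_0|}\mu_i(X)\|g\|_{C^N}$ for some $N$. It remains to sum over a partition of unity at unit scale in each $q_i$.
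\end{proof}

By \eqref{eq:weyl}, the operators $\mathsf Lf=p\#f$ and $\mathsf Rf=f\#p$ have the factors $e^{\pm\frac{i\h}2q\cdot J\eta}$. With cut-offs on both sides they make sense for complex $\h$. We define
\[
\M=\chi(\mathsf R-E)\chi,\qquad\N_\omega=\chi\bigl(\h^{-1}(\mathsf L-\mathsf R)-\omega\bigr)\chi,
\]
for bounded $E,\omega\in\C$. At $\h=0$ these are $p-E$ and $-iH_p-\omega$, where $H_p$ is the Hamiltonian vector field.

\begin{lemma}[Conjugated Operators]\label{lem:conj}
After conjugation by $W_t$, the operators $\M:H(\mu\m,l)\to H(\mu,l)$ and $\N_\omega:H(\mu\m,1)\to H(\mu,0)$ have symbols that are bounded in $\mathbf S^0$, together with their $t$-derivatives. Modulo a bounded subset of $\mathbf S^{-1}$, and with $Z=X-i\nabla\psi_t(\eta)$, these symbols are
\[
m=\chi^2\,\frac{p(Z-\frac\h2J\eta)-E}{\m(Z)},\qquad n=\frac{\chi^2}{\m(Z)}\int_{-1/2}^{1/2}\nabla p(Z+\tau\h J\eta)\cdot\frac{J\eta}{\jb\eta}\,d\tau .
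\]
The full symbols differ from their values at $\h=0$ by $\O(|\h|)$ in $\mathbf S^1$. Moreover, there is $c>0$ such that $|m|^2+|n|^2+\zeta^2\geq c$ for $|\eta|\geq1/c$ and $|E-E_0|\leq c$.
\end{lemma}
\begin{proof}
The factor of $\h^{-1}(\mathsf L-\mathsf R)$ is $iq\cdot J\eta\int_{-1/2}^{1/2}e^{i\tau\h q\cdot J\eta}d\tau$. So it suffices to study
\[
G=\chi(\eta+q)\chi(\eta)\exp\bigl(\psi_t(\eta+q)-\psi_t(\eta)+i\tau\h\,q\cdot J\eta\bigr).
\]
Multiplication by an order function is treated in the same way, with $\tau=0$ and no cut-offs. By \eqref{eq:jump}, $|G|\leq e^{r|q|}$. On the support of $G$ we have $|\h|\jb\eta\leq C$. Hence derivatives in $q$ or $t$ cost only powers of $\jb q$, and by Peetre's inequality each derivative in $\eta$ gains $\jb\eta^{-1}$ at the same cost. Lemma \ref{lem:factor} applies. By Taylor's formula and \eqref{eq:adm}, $G$ differs by a factor of order $-1$ from $\chi(\eta)^2\exp(q\cdot\nabla\psi_t(\eta)+i\tau\h q\cdot J\eta)$, which gives the symbol $\chi^2p(Z+\tau\h J\eta)$. Similarly, $G-G|_{\h=0}$ is $\O(|\h|)$ as a factor of order $1$.

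For the last claim we may assume $\chi=1$, since otherwise $\zeta=1$. Put $u=J\eta/|\eta|$ and $w=\h|\eta|\in\Omega_2$. Then $Z=X+iyJu$ with $y=y_t(w)+\O(|\eta|^{-2})$. By \eqref{eq:y}, the system \eqref{eq:chord} has no solution with $w\in\Omega_2$ and $y_0(w)\leq y\leq y_1(w)$. We conclude by compactness for bounded $X$, and by \ref{H2} for large $X$.
\end{proof}

The proof also shows that $\|W_tf\|_{L^2}$ is uniformly equivalent to $\|\mu\jb D^le^{\psi_t(D)}f\|_{L^2}$. We use this freely.

\begin{lemma}[Almost Commutation]\label{lem:comm}
The following operators are negligible: $\mathsf Z$, the multipliers $f(\h\jb D)$ with $f$ bounded in $C_b^\infty(\C)$ and supported in $\supp\zeta$, and $[\N_\omega,\M]:H(\mu\m^2,1)\to H(\mu,0)$.
\end{lemma}
\begin{proof}
Put $\tilde\psi_t=\psi_t+(1-t)S/|\h|$ and let $t'\leq t$. By \eqref{eq:gain}, $\tilde\psi_{t'}\leq\tilde\psi_t$ on $\supp\zeta$. Thus $fe^{\tilde\psi_{t'}-\tilde\psi_t}$ has bounded derivatives, which proves the first two claims.

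The commutator equals $\h^{-1}[\chi(\mathsf L-E-\h\omega)\chi,\chi(\mathsf R-E)\chi]$. By \eqref{eq:weyl},
\[
e_q\#e_\eta\#e_{q'}=e^{\frac{i\h}2\Theta(q,\eta,q')}e_{\eta'},\qquad\eta'=\eta+q+q',\qquad\Theta=(q-q')\cdot J\tfrac{\eta+\eta'}2 .
\]
After conjugation, the commutator is therefore given by Lemma \ref{lem:factor}, with the two functions $p-E-\h\omega$ and $p-E$ and the factor
\[
\chi(\eta')\chi(\eta)\,\frac{\chi^2(\eta+q')-\chi^2(\eta+q)}\h\,e^{\mathcal E},\qquad\mathcal E=\tilde\psi_{t'}(\eta')-\tilde\psi_t(\eta)+\tfrac{i\h}2\Theta(q,\eta,q').
\]
The quotient is $\O(|q-q'|)$, and derivatives cost only powers of $q,q'$. So it is enough to prove that $\Re\mathcal E\leq r(|q|+|q'|)$ on the support of this factor.

On that support, some point $\eta''=\eta+\lambda q+(1-\lambda)q'$ with $\lambda\in[0,1]$ lies in $\supp\nabla\chi\subset\mathbb D\cap\supp\zeta$. Associativity gives
\[
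\Theta(q,\eta,q')=\Theta(\lambda q,\eta,(1-\lambda)q')+\Theta((1-\lambda)q,\eta'',\lambda q').
\]
Now integrate \eqref{eq:adm}, with $\tau=\pm\frac12$, along $[\eta,\eta'']$ for the weight $\psi_t$ and along $[\eta'',\eta']$ for the weight $\psi_{t'}$. This yields $\Re\mathcal E\leq r(|q|+|q'|)+\tilde\psi_{t'}(\eta'')-\tilde\psi_t(\eta'')\leq r(|q|+|q'|)$.
\end{proof}

\section{Geometry of the complex energy curve}\label{sec:geom}

\textit{We first estimate $\sS$ in thin tubes, and then describe the holomorphic functions on the complex curve.}

\subsection{Heights of the chords}

\begin{lemma}\label{lem:height}
Under the assumptions of Corollary \ref{cor}, every $w$-chord with $|w|\leq4r$ has height $y\leq\frac K4|\Im w^2|$. For a fixed $p$ and $r\to0$, such a chord satisfies
\begin{equation}\label{eq:height}
y=\tfrac18\Im(w^2)\,\bigl(\kappa'+\O(r)\bigr).
\end{equation}
Here $\kappa'$ is the curvature of $\sE$ at a point within $\O(r)$ of $X$, counted positively towards $Ju$, and $u$ is within $\O(r)$ of a unit tangent vector at that point.
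\end{lemma}
\begin{proof}
Write $w=a+ib$ and consider
\[
F(a',b',y')=\tfrac12\Im\sum_\pm p\bigl(X+iy'Ju\pm\tfrac{a'+ib'}2u\bigr).
\]
This function vanishes at $(a,b,y)$. Since $p$ is real, it also vanishes when $y'=0$ and $a'b'=0$. Integrating $\partial_{y'}F$ and $\partial_{a'}\partial_{b'}F$, we obtain
\[
y\,\overline{\Re\partial_{Ju}p}+\tfrac18\Im(w^2)\,\overline{\Re\partial_u^2p}=0 .
\]
The bars denote averages over parts of a convex subset of $\overline{U_r}$, of diameter at most $5r$, which contains $X$ and $Z_\pm$. On this set $\nabla p=\nabla p(X)+\O(Kr)|\nabla p(X)|$. The second equation in \eqref{eq:chord} gives $\nabla p(X)\cdot u=\O(Kr)|\nabla p(X)|$. Hence the first average is $\pm(1+\O(Kr))|\nabla p(X)|$. Both claims follow, since the curvature is $-\partial_u^2p/\partial_{Ju}p$.
\end{proof}

Suppose now that $\gamma(w)\leq\frac k8|\Im w^2|$ for $|w|\leq4r$, with $kr$ small. If $|\sin\theta|\leq\frac12$, the interval $[0,2r]$ alone contributes $\sqrt3\,r^2-\O(kr^3)>\pi r^2/2$ to the integral in \eqref{eq:S}. Otherwise, the function $\beta(se^{i\theta})-\frac k8s^2|\sin2\theta|$ decreases on $[0,2r/|\sin\theta|]$, and the integral in \eqref{eq:S} is at least
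\begin{equation}\label{eq:profile}
\int_0^{2r/|\sin\theta|}\Bigl(\beta(se^{i\theta})-\frac k8s^2|\sin2\theta|\Bigr)ds=\frac{\pi r^2}{2|\sin\theta|}\Bigl(1-\frac{4kr}{3\pi}|\cot\theta|\Bigr).
\end{equation}
Minimizing over $|\cot\theta|\leq\sqrt3$ gives
\begin{equation}\label{eq:lower}
\sS\geq\frac\pi2r^2-\frac4{9\pi}k^2r^4-\O(k^4r^6).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}, assuming Theorem \ref{th1}]
Lemma \ref{lem:height} with $w=0$ gives \ref{H4}, and \eqref{eq:lower} with $k=2K$ gives $\sS>\frac\pi2r^2-K^2r^4$. By Taylor's formula, $p<E_0$ in any open disc of radius $2r$ tangent to $\sE$ from the inside. Hence $I_0\geq4\pi r^2>\sS$.
\end{proof}

\subsection{Extension of holomorphic functions}
By compactness we may assume that \ref{H4} holds in all of $U_{r_*}$. Let $\Sigma_\rho=\{p=E_0\}\cap U_\rho$.

\begin{lemma}\label{lem:ext}
For $0<\rho'<\rho\leq r_*$, the curve $\Sigma_\rho$ is a smooth annulus that retracts onto $\sE$, and $H_p\neq0$ on it. The restriction to $\Sigma_{\rho'}$ of a holomorphic function on $\Sigma_\rho$ extends to a holomorphic function on $U_{\rho'}$ that is $\O(e^{-|X|^2/2})$.
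\end{lemma}
\begin{proof}
By \ref{H3} and \ref{H4}, $\nabla p\neq0$ on $\Sigma_\rho$. The function $|Y|^2:\Sigma_\rho\to[0,\rho^2)$ is proper. It has a transversally non-degenerate minimum along $\sE$ and no other critical point. This proves the first claim.

By \cite[Theorem 7.4.8]{Ho1}, the given function has a holomorphic extension $f$ to $U_\rho$. Let $\chi_1(X)$ be a cut-off equal to $1$ near the real projection of $\Sigma_\rho$. In an intermediate tube, solve $\bar\partial v=e^{Z\cdot Z}f\,\bar\partial\chi_1/(p-E_0)$ with $\jb Z^{-2}v\in L^2$, using \cite[Theorem 4.4.2]{Ho1}. Then $\chi_1f-(p-E_0)e^{-Z\cdot Z}v$ is the required extension.
\end{proof}

Let $j\in\{0,1\}$ and $\omega_0=2\pi j/T(E_0)$. We choose holomorphic functions $b_0,c_0$ such that
\begin{equation}\label{eq:cl}
(-iH_p-\omega_0)b_0=(p-E_0)c_0 .
\end{equation}
For $j=0$ we take $b_0=1$ and $c_0=0$. For $j=1$, let $\mathsf t$ be the time along $H_p$, real on $\sE$. Then $e^{i\omega_0\mathsf t}$ is single valued on the annulus. We let $b_0$ be its extension given by Lemma \ref{lem:ext}, and define $c_0$ by \eqref{eq:cl}. In both cases $b_0$ has no zero on $\Sigma_{r_*}$ and $|b_0|=1$ on $\sE$.

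\section{Construction of the ladder symbols}\label{sec:ladder}

\textit{In this section we deform \eqref{eq:cl} to $\h\neq0$, show that the deformed frequency is well defined up to an error of order almost $e^{-S/|\h|}$, and deduce Theorem \ref{th1}.}

\subsection{An approximate complex}
Fix an order function $\mu$ comparable to a negative power of $\jb X$, such that $\mu\m\jb X^3$ is bounded. We set
\[
\X^0=H(\mu\m^2,1)\oplus\C,\qquad\X^1=H(\mu\m,1)\oplus H(\mu\m,0)\oplus\C,\qquad\X^2=H(\mu,0).
\]
Given $(b,c,0)\in\X^1$ and $g\in\X^2$, define $d_i:\X^i\to\X^{i+1}$ by
\[
d_0(f,\alpha)=(\M f+\alpha b,\ \N_\omega f+\alpha c,\ 0),\qquad d_1(b',c',\nu)=\N_\omega b'-\M c'-\nu g .
\]
We call the data \emph{$\varepsilon$-close} if
\[
|\h|+|E-E_0|+|\omega-\omega_0|+\|b-b_0\|_1+\|c-c_0\|_1+\|g-b_0\|_1\leq\varepsilon .
\]
The \emph{classical data} are those for which this sum vanishes. By Lemma \ref{lem:conj}, $d_0$ and $d_1$ are bounded in each norm $\|\cdot\|_t$. Taking adjoints for one of these norms, we put
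\[
\Delta_1=d_0d_0^*+d_1^*d_1+\mathsf Z^2\ \text{ on }\X^1,\qquad\Delta_2=d_1d_1^*+\mathsf Z^2\ \text{ on }\X^2 .
\]

\begin{proposition}[Coercivity]\label{prop:coer}
There are $\varepsilon,c>0$ such that $\Delta_1\geq c$ and $\Delta_2\geq c$, for all $\varepsilon$-close data and all $t\in[0,1]$.
\end{proposition}
\begin{proof}
We conjugate by $W_t$ and work in $L^2$. Let $Q(\bv)=\jb{\Delta_i\bv,\bv}$. Let $\|\bv\|_-$ be the norm obtained by replacing $L^2$ with $H^{-1/2}$ in the function components. Let $\Pi_R$ be a smooth cut-off to frequencies $|\eta|\lesssim R$ on these components, and the identity on scalars.

\textit{1) High frequencies.} Apart from the terms of finite rank, $\Delta_i$ has the scalar principal symbol $|m|^2+|n|^2+\zeta^2$. Lemma \ref{lem:conj} and G\aa rding's inequality give
\begin{equation}\label{eq:garding}
\|\bv\|^2\leq C\,Q(\bv)+C\|\bv\|_-^2 .
\end{equation}

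\textit{2) Classical data: exactness with a loss.} Here $d_1d_0=0$, and the weight is $\rho\jb\eta$. The elements of $e^{-\rho\jb D}L^2$ are holomorphic in $U_\rho$, with bounded $L^2$ norms on the planes $\R^2+iY$. Conversely, such functions belong to $e^{-\rho'\jb D}H^1$ for every $\rho'<\rho$. We claim that every cycle in $\X^1$ or $\X^2$ is a boundary, if we allow an arbitrarily small decrease of $\rho$. Note that, by \ref{H2}, the division by $p-E_0$ of a function vanishing on $\Sigma_\rho$ gains a factor $\m$.

Let $f\in\X^2$. Choose $\nu$ so that $\oint_\sE(f/b_0+\nu)\,d\mathsf t=0$. Then $-iH_p(b'/b_0)=f/b_0+\nu$ has a single valued solution on $\Sigma_\rho$. Extend $b'$ by Lemma \ref{lem:ext} and obtain $c'$ by division. This gives $d_1(b',c',\nu)=f$.

Next let $d_1(b',c',\nu)=0$. On $\Sigma_\rho$ we have $-iH_p(b'/b_0)=\nu$. Hence $\nu=0$, and $b'=\alpha b_0+(p-E_0)f$ for some $\alpha$ and $f$. It follows that $c'=\alpha c_0+(-iH_p-\omega_0)f$, so that $(b',c',0)=d_0(f,\alpha)$.

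\textit{3) Classical data: coercivity.} Let $g_0$ be an extension of the constant $1$ given by Lemma \ref{lem:ext}, and let $\mathsf q=(1-g_0)/(p-E_0)$. Define the bounded operators $\mathcal Kf=(0,-\mathsf qf,0)$ on $\X^2$ and $\mathcal K(b',c',\nu)=(\mathsf qb',0)$ on $\X^1$. Then $\mathcal R=1-d\mathcal K-\mathcal Kd$ is the sum of an operator of finite rank and of multiplications by $g_0$ and by $H_p\mathsf q=-H_pg_0/(p-E_0)$. These functions decay at infinity, so $\mathcal R\Pi_R$ is compact.

Suppose that $\|\bv_k\|=1$, $\bv_k\rightharpoonup0$ and $Q(\bv_k)\to0$. Then $\jb{\mathcal R\bv_k,\bv_k}\to1$. On the other hand, $\|[d,\Pi_R]\|\to0$ as $R\to\infty$. Applying \eqref{eq:garding} to $(1-\Pi_R)\bv_k$, we see that $\limsup_k\|(1-\Pi_R)\bv_k\|\to0$ as $R\to\infty$. Thus $\mathcal R\bv_k\to0$, a contradiction. Hence $\Delta_i$ is Fredholm, of index $0$.

The operator $e^{\delta\jb D}\Delta_ie^{-\delta\jb D}$ is norm continuous in $\delta$, so it is also Fredholm of index $0$ for small $\delta>0$. On passing to a dense subspace, the kernel can only shrink and the cokernel can only grow. Therefore both are unchanged. Any $\bv\in\ker\Delta_i$ is thus a cycle for the weight $(\rho+\delta)\jb\eta$. By step 2, $\bv=d\mathbf f$ with $\mathbf f$ in the space of weight $\rho\jb\eta$, and $\|\bv\|^2=\jb{\mathbf f,d^*\bv}=0$. So $\Delta_i$ is invertible. By continuity the bound is uniform for $\rho\in[y_0(0),r]$.

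\textit{4) Close data.} Let $d^{\mathrm{cl}}$ be the classical differential with $\rho=y_t(0)$. By Lemma \ref{lem:conj} and dominated convergence for $W_tb_0$ and $W_tc_0$, the operators $d^{\mathrm{cl}}\Pi_R-\Pi_Rd$ and $\Pi_Rd^{\mathrm{cl}}-d\Pi_R$ have arbitrarily small norm, if we take first $R$ large and then $\varepsilon$ small. Step 3 applied to $\Pi_R\bv$ gives
\[
\|\bv\|_-\leq\|\Pi_R\bv\|+CR^{-1/2}\|\bv\|\leq C\,Q(\bv)^{1/2}+\varepsilon'\|\bv\|,
\]
with $\varepsilon'$ as small as we wish. We conclude with \eqref{eq:garding}.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:uniq}
Consider $\varepsilon$-close data such that $\N_\omega b-\M c$ is negligible. If $\bv=(b',c',\nu)$ satisfies $\|\bv\|_1=\O(1)$ and $d_1\bv$ is negligible, then $\nu=\O(e^{-S'/|\h|})$ for every $S'<S$.
\end{proposition}
\begin{proof}
We have $d_1d_0(f,\alpha)=[\N_\omega,\M]f+\alpha(\N_\omega b-\M c)$, so $d_1d_0$ is negligible by Lemma \ref{lem:comm}.

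Fix $t_0<1$. We first apply the argument of Combes and Thomas \cite{CT}. The map $t\mapsto d_{(t)}=W_tdW_t^{-1}$ is uniformly Lipschitz on $[0,\frac{1+t_0}2]$. For the terms of finite rank this follows from the bounds on $b,c,g$ in $\|\cdot\|_1$. Conjugation by $W_{t-\delta}W_t^{-1}$ turns $d_{(t)}$ into $d_{(t-\delta)}$ and $d_{(t)}^*$ into $d_{(t+\delta)}^*$. By Proposition \ref{prop:coer} there is thus $\delta>0$, with $t_0/\delta$ an integer, such that the following holds for $\delta\leq t\leq t_0$: the operators $d_i^*$ and $\Delta_i^{-1}$ defined by $\|\cdot\|_t$ are also uniformly bounded for $\|\cdot\|_{t-\delta}$.

Suppose that $\|\bv\|_t\leq B$ and $\|d_1\bv\|_{t'}\leq B$ for all $t'\leq t$. Put $\mathbf f=\Delta_1^{-1}\bv$ and
\[
\bv'=\bv-d_0d_0^*\mathbf f=d_1^*d_1\mathbf f+\mathsf Z^2\mathbf f .
\]
Applying $d_1$ to $\Delta_1\mathbf f=\bv$ gives
\[
\Delta_2d_1\mathbf f=d_1\bv-d_1d_0d_0^*\mathbf f-d_1\mathsf Z^2\mathbf f+\mathsf Z^2d_1\mathbf f .
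\]
Since $\|\mathbf f\|_t\leq CB$, each term on the right is $\O(B)$ in $\|\cdot\|_{t-\delta}$. Hence $\|\bv'\|_{t-\delta}\leq CB$. Moreover $d_1\bv'=d_1\bv-d_1d_0d_0^*\mathbf f$ is $\O(B)$ in $\|\cdot\|_{t'}$ for all $t'\leq t$, and $\bv'$ has the same scalar component as $\bv$.

We start from $t=t_0$ and $B=Ce^{(1-t_0)S/|\h|}$. After $t_0/\delta$ steps we obtain $e^{S/|\h|}|\nu|=\|\nu\|_0\leq C'B$, that is, $\nu=\O(e^{-t_0S/|\h|})$.
\end{proof}

\subsection{Two relations between the eigenvalues}
The class $\G_S$ of almost holomorphic functions of $\h$ is defined in Appendix \ref{app}.

\begin{proposition}\label{prop:rel}
There are functions $\omega(E,\h)$ and $V(E,\h)$ in $\G_S$, defined near $(E_0,0)$, with $\omega(E,0)=2\pi/T(E)$ and $V(E,0)=A(E)/T(E)$, such that the following holds. For small $\h>0$, for $\lambda_k$ near $E_0$ and for all $S'<S$,
\begin{align}
\lambda_{k+1}&=\lambda_k+\h\,\omega(\lambda_k,\h)+\O(e^{-S'/\h}),\label{eq:ladder}\\
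\h\,\frac{d\lambda_k}{d\h}&=V(\lambda_k,\h)+\O(e^{-S'/\h}).\label{eq:virial}
\end{align}
\end{proposition}
\begin{proof}
Let $p_1=\frac12Z\cdot\nabla p\in\X^2$. We solve the two equations
\begin{align}
\N_\omega b-\M c+\mathsf Zf&=0,\label{eq:p1}\\
\N_0b-\M c-V+p_1+\mathsf Zf&=0,\label{eq:p2}
\end{align}
for $(b,c,\omega,f)$ and $(b,c,V,f)$ respectively. We use $j=1$ for the first equation and $j=0$ for the second.

\textit{1) Local solutions.} Fix a small $\h_1\neq0$, and freeze the cut-offs and the norm $\|\cdot\|_1$ at $\h_1$. For $|\h-\h_1|<|\h_1|^2$, the operators $\M$ and $\N_\omega$ are then holomorphic in $(E,\h)$. By Lemma \ref{lem:factor} they differ from their values at $(E_0,\h_1)$ by $\O(|E-E_0|+|\h_1|)$.

At $(E_0,\h_1)$, the linearization of \eqref{eq:p1} at $(b_0,c_0,\omega_0,0)$ is $(\bv,f)\mapsto d_1\bv+\mathsf Zf$, with $g=\chi^2b_0$. By Proposition \ref{prop:coer} it has the uniformly bounded right inverse $(d_1^*,\mathsf Z)\Delta_2^{-1}$. The nonlinear term is a bounded bilinear map. By \eqref{eq:cl} and Lemma \ref{lem:conj}, the left side of \eqref{eq:p1} at $(b_0,c_0,\omega_0,0)$ tends to $0$ as $(E,\h_1)\to(E_0,0)$. The contraction principle gives a solution that is holomorphic in $(E,\h)$, for $E$ in a fixed neighbourhood of $E_0$. It is as close to $(b_0,c_0,\omega_0,0)$ as we wish. In the same way, with $g=1$, a Neumann series gives a bounded holomorphic solution of \eqref{eq:p2}.

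\textit{2) Patching.} Replacing $\h_1$ by $\h$ changes the weights by $\O(1)$. It changes $\chi$, and hence $\M$ and $\N_\omega$, by negligible operators (Lemma \ref{lem:comm}). So each local solution satisfies \eqref{eq:p1} or \eqref{eq:p2} up to a negligible term, for the norms and cut-offs attached to $\h$ itself.

Let $(b,c,\omega)$ and $(\tilde b,\tilde c,\tilde\omega)$ be two local solutions of \eqref{eq:p1} at the same point $(E,\h)$. Form $d_0,d_1$ with the first one and with $g=\chi^2\tilde b$. Then $d_1(\tilde b,\tilde c,\tilde\omega-\omega)=\N_{\tilde\omega}\tilde b-\M\tilde c$ is negligible. Proposition \ref{prop:uniq} gives $\tilde\omega-\omega=\O(e^{-S'/|\h|})$. For \eqref{eq:p2} we apply the same proposition to the difference of two solutions, with the data $(b,c,\omega,g)=(1,0,0,1)$, noting that $\N_01=0$. Finally we glue the local functions $\omega$ and $V$ by a partition of unity in $\h$ whose gradients are $\O(|\h|^{-2})$. The results belong to $\G_S$.

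\textit{3) Real $\h$.} Let $\Psi_k$ be a normalized eigenfunction and take $E=\lambda_k$. We recall some standard consequences of \ref{H2} and \ref{H3}; see \cite[Chapters 4--6]{Zw}. The function $\Psi_k$ is Schwartz. If $a$ stays in a bounded subset of a symbol class $S(\jb X^N)$, then $\|a^w\Psi_k\|=\O(1)$, and $\jb{a^w\Psi_k,\Psi_k}$ differs by $o(1)$ from the time average of $a$ on $\{p=\lambda_k\}$.

Take a solution of \eqref{eq:p1}, and put $b_1=\chi b$, $c_1=\chi c$ and
\[
e=\h^{-1}(p\#b_1-b_1\#p)-\omega b_1-c_1\#(p-E).
\]
Then $\chi e$ is negligible. For real $\h$, \eqref{eq:jump} holds for all $\eta$ and $q$, so $\|e\|_1=\O(1)$ and $(1-\chi)e$ is negligible too. Thus $\|\mu e\|_{L^2}=\O(e^{-S/\h})$. On $\supp\chi$ we have $\psi_1\geq\jb\eta/C$. Hence $b_1,c_1$, and then $e$, are bounded in some class $S(\jb X^N)$, and $b_1$ is uniformly close to $b_0$ near $\sE$. By interpolation, $e=\O(e^{-S'/\h})$ in such a class. It follows that
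\[
(P-\lambda_k-\h\omega)\,b_1^w\Psi_k=\h\,e^w\Psi_k=\O(e^{-S'/\h}),\qquad\|b_1^w\Psi_k\|\geq\tfrac12 .
\]
So $\lambda_k+\h\omega$ lies within $\O(e^{-S'/\h})$ of an eigenvalue. Since $\omega$ is close to $2\pi/T(E_0)$, \eqref{eq:BS} shows that this eigenvalue is $\lambda_{k+1}$. This proves \eqref{eq:ladder} and gives the value of $\omega(E,0)$.

The same argument for \eqref{eq:p2} gives $\jb{p_1^w\Psi_k,\Psi_k}=V(\lambda_k,\h)+\O(e^{-S'/\h})$. Hence $V(E,0)$ is the time average of $p_1$, which is $A(E)/T(E)$. Now $P$ is unitarily equivalent to the quantization, with parameter $1$, of $p(\sqrt\h\,\cdot)$. In this picture the eigenfunction at $\h$ is a quasimode at $\h'$, with error $\O(|\h'-\h|)$. As the eigenvalue is simple and isolated, $\lambda_k(\h')$ equals the Rayleigh quotient up to $\O(|\h'-\h|^2)$. Therefore $\lambda_k$ is differentiable and $\h\lambda_k'=\jb{p_1^w\Psi_k,\Psi_k}$, which proves \eqref{eq:virial}.
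\end{proof}

\subsection{Solution of the recursion and Conclusion}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume that $\sC<S<\min(\sS,I_0)$. For small $\tau\in\C$, let $\Phi(E,\h,\tau)$ be the value at $s=1$ of the solution of
\[
\partial_s\Phi=\tau V(\Phi,\h e^{s\tau}),\qquad\Phi|_{s=0}=E .
\]
By \eqref{eq:virial} and Gr\"onwall's lemma, for real $\tau$ and $S'<Se^{-|\tau|}$,
\begin{equation}\label{eq:flow}
\lambda_k(\h e^\tau)=\Phi(\lambda_k(\h),\h,\tau)+\O(e^{-S'/\h}).
\end{equation}
Differentiating the equation in $\bar\h$ shows that $\Phi\in\G_{Se^{-|\tau|}}$ for constant $\tau$. It also shows that $\Phi\in\G_S$ if $\tau$ is a holomorphic function of $\h$ vanishing at $0$.

\textit{1) A recursion at fixed action.} Put $x_k=1/(k+\frac12)$, $\h_k=I_0x_k/2\pi$ and $\sigma=2\pi S/I_0<2\pi$. Then $x_{k+1}=x_k/(1+x_k)$. By \eqref{eq:ladder} and \eqref{eq:flow}, for every $\sigma'<\sigma$,
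\[
\lambda_{k+1}(\h_{k+1})=\mathcal F(\lambda_k(\h_k),x_k)+\O(e^{-\sigma'k}).
\]
Here, with $\h=I_0x/2\pi$,
\[
\mathcal F(E,x)=\Phi\bigl(E+\h\omega(E,\h),\h,-\log(1+x)\bigr)=E+x\,\frac{I_0-A(E)}{T(E)}+\O(x^2),
\]
and $\mathcal F\in\G_\sigma$ as a function of $x$. Write $\lambda_k(\h_k)=E_0+x_kv_k$, so that $v_k=\O(1/k)$ by \eqref{eq:BS}. Since $A'=T$, the recursion becomes
\[
v_{k+1}=v_k+c_*x_k+x_k^2F(v_k,x_k)+\O(e^{-\sigma'k}).
\]
Here $c_*$ is a constant and $F\in\G_\sigma$ is holomorphic for $|v|<1$. As $v_k$ is bounded, $c_*=0$.

\textit{2) The formal solution.} We look for $v=\sum_{n\geq1}a_nx^n$ such that
\begin{equation}\label{eq:formal}
v\bigl(\tfrac x{1+x}\bigr)-v(x)=x\,g(x),\qquad g=xF(v(x),x).
\end{equation}
Let $\mathcal Bx^n=s^{n-1}/(n-1)!$ be the Borel transform. Fix $\rho<\sigma$, and for $L\geq1$ define
\[
\Bigl\|\sum_{n\geq0}a_nx^n\Bigr\|=|a_0|+\sum_{n\geq1}|a_n|\int_0^\rho\frac{s^{n-1}}{(n-1)!}e^{-Ls}ds .
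\]
Since $\mathcal B$ turns products into convolutions, this norm is submultiplicative. We have $\|x\|\leq1/L$. By Lemma \ref{lem:dynkin} and Cauchy's estimates in $v$, the map $v\mapsto F(v,x)$ is bounded and Lipschitz on the ball $\|v\|\leq\frac14$, uniformly in $L$. Equation \eqref{eq:formal} reads
\[
\mathcal Bv(s)=\frac s{e^{-s}-1}\cdot\frac1s\int_0^s\mathcal Bg .
\]
The first factor is holomorphic for $|s|<2\pi$. So the right side defines a linear map $g\mapsto v$ that is bounded uniformly in $L$. For large $L$ the contraction principle gives a solution, and it satisfies $|a_n|\leq Cn!/\rho^n$.

\textit{3) Comparison.} Realize this series as a function $v\in\G_\rho$. By Lemma \ref{lem:dynkin}, it solves \eqref{eq:formal} up to $\O(e^{-\rho'/|x|})$ for all $\rho'<\rho$. The difference $\delta_k=v_k-v(x_k)$ tends to $0$ and satisfies
\[
|\delta_k|\leq(1+Ck^{-2})|\delta_{k+1}|+Ce^{-\rho'k}.
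\]
Hence $\delta_k=\O(e^{-\rho'k})$.

Now let $I=2\pi\h(k+\frac12)$ be close to $I_0$. Then $x_k=2\pi\h/I$ and $\h_k=\h I_0/I$. Take $\rho$ close to $\sigma$ and $S''\in(\sC,S)$. By \eqref{eq:flow}, for $I$ in a small neighbourhood of $I_0$,
\[
\lambda_k(\h)=f_I(\h)+\O(e^{-\sC/\h}),\qquad f_I(\h)=\Phi\Bigl(E_0+\tfrac{2\pi\h}Iv\bigl(\tfrac{2\pi\h}I\bigr),\tfrac{\h I_0}I,\log\tfrac I{I_0}\Bigr),
\]
and $f_I\in\G_{S''}$ uniformly in $I$. Letting $k\to\infty$ at fixed $I$, we see that the expansion of $f_I$ is $\sum\Lambda_n(I)\h^n$. Then \eqref{eq:rate} follows from Lemma \ref{lem:dynkin} and the inequality $e^{-\sC/\h}\leq N!(\h/\sC)^N$. The last assertion of the theorem follows by applying \eqref{eq:rate} with a slightly larger rate.
\end{proof}

\begin{remark}\label{rk:stable}
Theorem \ref{th1} implies $\Copt\geq\min(\sS,I_0)$. Indeed, \ref{H1}--\ref{H3} are stable under small perturbations of the symbol. So is \ref{H4}, by Lemma \ref{lem:height} in a thin tube and by compactness outside it. Finally, the absence of chords with $w\in\Omega_2$ and $y\geq y_0(w)$ is an open condition, so the inequality $\sS>S$ persists.
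\end{remark}

\section{Optimality of the rate}\label{sec:opt}

\textit{We turn a rate valid for all nearby symbols into a bound on products of plane waves, and then test this bound on polygons close to a circular arc.}

\subsection{Formal expectation values}
We use the complex symplectic coordinates $(z,z^*)=\frac1{\sqrt2}(x-i\xi,\xi-ix)$, in which the formal Weyl product keeps its form. We recall the following facts from \cite[Sections 3 and 4]{Du}, which rest on \cite[Th\'eor\`eme 9.3]{Sj}. Near $\sE$, the complex curve $\{p=E\}$ is a graph $z^*=\varphi'(z)$ over an annulus. The equation $(p^w-E)\Psi_+=0$ has a multivalued formal solution
\[
\Psi_+=e^{i\varphi(z)/\h}a(z,\h),\qquad a(z,0)^2=1/\partial_{z^*}p,
\]
unique up to a constant factor. The amplitude $a$ is locally a formal analytic symbol, that is, its coefficients are bounded by $C^{n+1}n!$. The monodromy of $\Psi_+$ is $-e^{i\mathcal A(E,\h)/\h}$, where $\mathcal A$ is a formal analytic symbol, and $\sum\Lambda_n(I)\h^n$ is the inverse of $E\mapsto\mathcal A(E,\h)$. Holomorphic parameters in $p$ enter these statements in the same way as $E$, as additional variables.

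The series $\Psi_-(z,\h)=\Psi_+(z,-\h)$ solves the transposed equation. By Lagrange's identity, the bilinear concomitant of $\Psi_-$ and $\Psi_+$ is constant. It is nonzero, its leading term being a multiple of $a(z,0)^2\partial_{z^*}p$. Hence the monodromies of $\Psi_+$ and $\Psi_-$ are inverse to each other. For $f$ holomorphic near $\sE$ we may thus define the formal series
\[
\jb f_p=\oint\Psi_-\,f^w\Psi_+\,dz\Big/\oint\Psi_-\Psi_+\,dz .
\]
Its leading term is the time average of $f$. Differentiate the equation for $\Psi_+$ with respect to a parameter $\epsilon$, at fixed monodromy, and integrate against $\Psi_-$. This gives
\begin{equation}\label{eq:var}
\partial_\epsilon\mathcal A=-\partial_E\mathcal A\ \jb{\partial_\epsilon p}_p .
\end{equation}
From now on $\jb\cdot_p$ is taken at $E=E_0$, and $[\h^n]$ denotes the coefficient of $\h^n$.

\begin{proposition}[Polygon Inequality]\label{prop:poly}
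Let $\sC<\Copt$, $r'>r$ and $\eta_1,\dots,\eta_m\in\R^2\setminus\{0\}$. Then
\[
\bigl|[\h^n]\jb{e_{n\eta_m}\#\cdots\#e_{n\eta_1}}_p\bigr|\leq C\,n!\,\sC^{-n}e^{nr'\sum|\eta_j|}\qquad(n\geq0).
\]
\end{proposition}
\begin{proof}
Let $\#_\sigma$ be the Weyl product with a small real parameter $\sigma$ in place of $\h$. For $\tau\in\C^m$ near the torus $|\tau_j|=e^{-r'|\eta_j|}$, put
\[
F=(1-\tau_1e_{\eta_1})\#_\sigma\cdots\#_\sigma(1-\tau_me_{\eta_m}),\qquad\bar F(Z)=\overline{F(\bar Z)}.
\]
The trigonometric polynomials $\bar F$ and $\bar F\#_\sigma F$ lie in a fixed space of finite dimension. Choose real trigonometric polynomials $f_l$ whose complex span contains this space, and consider the real symbols
\[
\tilde p=E_0+\bar F\#_\sigma(p-E_0)\#_\sigma F+\textstyle\sum_l\epsilon_lf_l .
\]
The middle term is a finite sum of translates of $p-E_0$, by multiples of $\sigma$, times plane waves. So $\tilde p$ extends holomorphically in the real parameters $(\Re\tau,\Im\tau,\sigma,\epsilon)$, in the norm $\sup|\cdot|/\m$ on a tube slightly wider than $U_r$. For $\tau$ on the torus and $\sigma=\epsilon=0$, the function $\bar FF$ is bounded away from $0$ on such a tube. Then $\tilde p$ satisfies \ref{H1}--\ref{H4} and has the same curve $\Sigma$ as $p$.

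Let $\sC<\sC'<\sC''<\Copt$. For real parameters near such a point, $\tilde p$ has rate $\sC''$. So does $\tilde p$ plus any small constant, and adding a constant changes only $\Lambda_0$. Hence the coefficients of $\tilde p$ satisfy
\[
\limsup_n|\Lambda_n(I)/n!|^{1/n}\leq1/\sC''
\]
for all real values of $I$ and of the parameters near the given point. By Lemma \ref{lem:hartogs}, $|\Lambda_n|\leq Cn!/\sC'^n$ in a complex neighbourhood of that point. The series is therefore the expansion of an element of $\G_{\sC'}$. By Lemma \ref{lem:dynkin} and \eqref{eq:var}, the same is true of $\mathcal A$ and of each $\jb{f_l}_{\tilde p}$. It remains true after the substitution $\epsilon=0$, $\sigma=\h$.

After this substitution $\tilde p-E_0=\bar F\#(p-E_0)\#F$. Its formal solutions are obtained from $\Psi_\pm$ by means of the formal $\#$-inverses $F^{-1}$ and $\bar F^{-1}$. This gives
\[
\jb f_{\tilde p}=\frac{\jb{\bar F^{-1}\#f\#F^{-1}}_p}{\jb{\bar F^{-1}\#F^{-1}}_p},\qquad\text{and hence}\qquad\jb{F^{-1}}_p=\frac{\jb{\bar F}_{\tilde p}}{\jb{\bar F\#F}_{\tilde p}} .
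\]
The last denominator has a positive leading term. Therefore $|[\h^n]\jb{F^{-1}}_p|\leq Cn!/\sC^n$, uniformly on the torus by compactness. Each coefficient of $\jb{F^{-1}}_p$ is holomorphic in $\tau$ on the closed polydisc. The coefficient of $(\tau_1\cdots\tau_m)^n$ in $F^{-1}$ is $e_{n\eta_m}\#\cdots\#e_{n\eta_1}$. Cauchy's inequality concludes the proof.
\end{proof}

\subsection{The critical arc}
Let $X_0$ be a point of $\sE$ whose tangent is not parallel to the tangent at any point of zero curvature. Let $\kappa_u>0$ be the curvature at $X_0$, and let $u$ be the unit tangent vector such that $Ju$ points to the centre of curvature. For small $w$ there is a unique $\mathsf c(w)$ near $X_0$ such that $\mathsf c(w)\pm\frac w2u$ solve \eqref{eq:chord}, where $\mathsf c(w)$ replaces $X+iyJu$. It is holomorphic, even, and real for real $w$. Moreover
\[
Ju\cdot\mathsf c(w)=Ju\cdot X_0+\tfrac18\kappa_uw^2+\O(w^4).
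\]
We define $\phi(w)=-\frac1w\int_0^wJu\cdot\mathsf c$ and
\begin{align}
\Gamma(s,\theta)&=-s\Im\phi(se^{i\theta})=\int_0^sJu\cdot\Im\mathsf c(s'e^{i\theta})\,ds'=\frac{s^3\sin2\theta}{24}\bigl(\kappa_u+\O(s^2)\bigr),\label{eq:Gamma}\\
B(s,\theta)&=\int_0^s\beta(s'e^{i\theta})\,ds',\qquad S_u=\min_{\frac\pi6\leq\theta\leq\frac\pi2}\ \max_{0\leq s\leq2r/\sin\theta}(B-\Gamma)(s,\theta).\notag
\end{align}
The expansion in \eqref{eq:Gamma} can be differentiated, because $\sin2j\theta$ is divisible by $\sin2\theta$.

Let $r$ be small and $\theta<\pi/2$. Then $B-\Gamma$ is strictly concave in $s$. Its maximum is attained at an interior point, where $\beta=\partial_s\Gamma=\O(r^2\cos\theta)$. This maximum exceeds the value at $s=2r/\sin\theta$ by $\O(r^5\cos^3\theta)$. So it is given by \eqref{eq:profile} with $k=\kappa_u+\O(r^2)$. It follows that
\begin{equation}\label{eq:Su}
S_u=\frac\pi2r^2-\frac4{9\pi}\kappa_u^2r^4+\O(r^6).
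\end{equation}
It also follows that $S_u$ is the value of $B-\Gamma$ at an interior critical point $w_*=se^{i\theta}=2ir(1+\O(r))$.

\begin{proposition}\label{prop:upper}
For $r$ small, locally uniformly in $X_0$, we have $\Copt\leq S_u$.
\end{proposition}
\begin{proof}
\textit{1) Choice of the polygon.} A circular arc of opening $2\vartheta$ over a chord of length $1$ has length $\mathcal P$ and encloses an area $\alpha$, where
\[
\mathcal P=\frac\vartheta{\sin\vartheta},\qquad\alpha=\frac{\vartheta-\sin\vartheta\cos\vartheta}{4\sin^2\vartheta},\qquad\frac{d\mathcal P}{d\alpha}=2\sin\vartheta .
\]
If $\vartheta<\pi/2$ and $\sin\vartheta=s\sin\theta/2r$, then $s(r\mathcal P-\alpha s\sin\theta)$ is stationary in $\vartheta$ and equals
\[
\frac{r^2}{\sin\theta}(\vartheta+\sin\vartheta\cos\vartheta)=B(s,\theta).
\]
Freeze $\vartheta$ at its value for $w_*$, and put $H(w)=r\mathcal P+\Re(i\alpha w-i\phi(w))$. At $w_*$, the function $|w|H(w)$ has the same value and gradient as $B-\Gamma$. Hence
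\[
|w_*|H(w_*)=S_u,\qquad w_*\bigl(i\alpha-i\phi'(w_*)\bigr)=-H(w_*).
\]
Set $L=1/H(w_*)=\frac4{\pi r}(1+\O(r))$. Then $w_*$ is a critical point of
\[
\Xi(w)=-iL\alpha w+iL\phi(w)-\log w,\qquad\text{and}\qquad Le^{\Re\Xi(w_*)}=\frac{e^{rL\mathcal P-1}}{S_u}.
\]

Dilate the arc by $L$ and inscribe in it a polygonal line with edges $\eta_j$, placed so that $\sum\eta_j=-LJu$. It has length $L\mathcal P'$ and encloses an area $L^2\alpha'$, with $(\mathcal P',\alpha')$ as close to $(\mathcal P,\alpha)$ as we wish. For one of the two orientations, \eqref{eq:weyl} gives
\[
e_{n\eta_m}\#\cdots\#e_{n\eta_1}=e^{-inL\alpha'w}\,e_{-nLJu},\qquad w=nL\h .
\]

\textit{2) The expectation of a plane wave.} Write $-Ju\cdot Z=\lambda z+\lambda^*z^*$ and $z_\pm=z\pm\lambda^*w/2$. The quantization of a plane wave is a translation times an exponential. Hence, as a formal series in $\h$,
\[
\jb{e_{-nLJu}}_p=\oint\exp\Bigl(inL\Bigl[\lambda z+\frac{\varphi(z_+)-\varphi(z_-)}w\Bigr]\Bigr)\,\mathsf a(z_-,z_+,\h)\,dz .
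\]
Here $\mathsf a=a(z_-,-\h)a(z_+,\h)/\oint\Psi_-\Psi_+dz$ is a single valued formal analytic symbol, and $\mathsf a(z,z,0)\,dz=d\mathsf t/T(E_0)$. We truncate $\mathsf a$ at order $n$, which does not affect the coefficient of $\h^n$. For $|w|\leq3r$ we have $n|\h|=\O(r^2)$, so the truncated amplitude equals its leading term up to $\O(1/n)$.

At $w=0$ the bracket is the real function $-Ju\cdot X$ on $\sE$. Its critical points $X_0,X_1,\dots$ are the points with tangent parallel to $u$, and they are non-degenerate by our choice of $X_0$. For small $w$, the critical point equation says that the points of the curve above $z_\pm$ differ by $-wu$. The critical values $\phi_j(w)$ satisfy $(w\phi_j)'=-Ju\cdot\mathsf c_j$, where $\mathsf c_j$ is the midpoint of these two points. In particular $\phi_0=\phi$, and $\phi_j(w)=\phi_j(0)+\O(w^2)$ with $\phi_j(0)$ real. Deform the contour so that, at $w=0$, the bracket has positive imaginary part away from the critical points. The stationary phase method then gives, for $|w|\leq3r$,
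\[
(nL)^{-1/2}\sum_je^{inL\phi_j(w)}\bigl(\mathsf a_j(w)+\O(1/n)\bigr)+\O(e^{-cnL}).
\]
All the terms are holomorphic in $w$, the constant $c>0$ is independent of $r$, and $\mathsf a_j(0)\in e^{\pm i\pi/4}\R_+^*$.

\textit{3) Extraction of the coefficient.} We use $[\h^n]=(nL)^n[w^n]$ and Cauchy's formula. The $j$th term has the exponent $n\Xi_j$, where $\Xi_j=-iL\alpha'w+iL\phi_j-\log w$. In the variable $w'=w/r$ and up to an additive constant, $\Xi_j$ is a small perturbation of $-\frac i2w'-\log w'$. On the circle $|w'|=2$, the real part of this last function has a unique non-degenerate maximum, at its critical point $2i$. So $\Xi_j$ has a critical point $w_j$ near $2ir$, and the saddle point method yields
\[
[\h^n]\jb{e_{n\eta_m}\#\cdots\#e_{n\eta_1}}_p=\frac{(nL)^n}n\sum_j\bigl(c_j+o(1)\bigr)e^{n\Xi_j(w_j)},\qquad\Re c_j>0 .
\]
The remainder $\O(e^{-cnL})$ has been absorbed, since $L$ is large. Terms with the same value of $e^{\Xi_j(w_j)}$ cannot cancel, because $\Re c_j>0$. Therefore the upper limit of the $n$th root of the modulus of the sum is at least $e^{\Re\Xi_0(w_0)}$. For $\sC<\Copt$ and $r'>r$, Proposition \ref{prop:poly} and Stirling's formula give
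\[
Le^{\Re\Xi_0(w_0)}\leq\frac{e^{r'L\mathcal P'-1}}\sC .
\]
Let $r'\to r$ and $(\mathcal P',\alpha')\to(\mathcal P,\alpha)$. Then $w_0\to w_*$, and step 1 gives $\sC\leq S_u$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th2}]
For small $r$ we have $\sS<I_0$. Hence Remark \ref{rk:stable} and Proposition \ref{prop:upper} give $\sS\leq\Copt\leq S_u$. The analytic curve $\sE$ has finitely many points of zero curvature, so we can choose $X_0$ with $\kappa_u$ arbitrarily close to $\kappa$. By \eqref{eq:height}, the bound \eqref{eq:lower} holds with $k=\kappa+\O(r)$. Together with \eqref{eq:Su}, this proves both expansions.

Assume now \ref{H5}. We must show that each integral in \eqref{eq:S} is at least $\Copt$. If $|\sin\theta|\leq\frac12$ or $\cos\theta=0$, the integral is at least $\pi r^2/2$, which exceeds $S_u$. Since $\gamma(-w)=\gamma(\bar w)=\gamma(w)$, it remains to treat $\theta\in[\frac\pi6,\frac\pi2)$.

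Let $X_0$ run over a small fixed arc around the point of maximal curvature. We parametrize this arc by the angle $\vartheta$ of $u$, and now regard $\mathsf c$ and $\Gamma$ as functions of $\vartheta$ as well. The form $\mathsf c\cdot Jd(wu)$ is closed, because the two points $\mathsf c\pm\frac w2u$ move on a curve and the symplectic form vanishes on a curve. Its primitive vanishing at $w=0$ is $-w\phi$. It follows that $\partial_\vartheta\phi=u\cdot\mathsf c$, so that
\begin{equation}\label{eq:balance}
\partial_\vartheta\Gamma=-s\,u\cdot\Im\mathsf c .
\end{equation}
By \eqref{eq:Gamma} and \ref{H5}, $\Gamma$ has a unique critical point $\vartheta(s)$ on the arc, and it depends smoothly on $s$. For a circle, $\Gamma$ does not depend on $\vartheta$ and we take $\vartheta(s)$ constant. Put
\[
\gamma^*(s)=\partial_s\Gamma(s,\theta,\vartheta(s))=\frac d{ds}\Gamma(s,\theta,\vartheta(s))=\frac{s^2\sin2\theta}8\bigl(\kappa+\O(r^2)\bigr).
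\]

We claim that $\gamma(se^{i\theta})\leq\gamma^*(s)$. Suppose that some chord has height $y>\gamma^*(s)$. By \eqref{eq:height} it lies near a point of maximal curvature, and $Ju$ points towards the centre of curvature. After an isometry preserving $\sE$, its midpoint is thus $\mathsf c(w)$ for some $\vartheta$ in our arc. The definition of a chord imposes $u\cdot\Im\mathsf c=0$. By \eqref{eq:balance}, $\vartheta$ is a critical point of $\Gamma$. Therefore $y=Ju\cdot\Im\mathsf c=\gamma^*(s)$, a contradiction.

Let $s_1$ be the first zero of $\beta(se^{i\theta})-\gamma^*(s)$. Then $\ell(\theta)\geq s_1$. The concave function $s\mapsto(B-\Gamma)(s,\theta,\vartheta(s_1))$ has a vanishing derivative at $s_1$. Hence, with $u$ the direction of angle $\vartheta(s_1)$,
\begin{align*}
\int_0^{\ell(\theta)}(\beta-\gamma)(se^{i\theta})\,ds&\geq(B-\Gamma)(s_1,\theta,\vartheta(s_1))\\
&=\max_s(B-\Gamma)(s,\theta,\vartheta(s_1))\geq S_u\geq\Copt .
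\end{align*}
Thus $\sS\geq\Copt$, and equality holds.
\end{proof}

\appendix

\section{Analytic symbols with a prescribed rate}\label{app}

We denote by $\G_S$ the class of bounded $C^1$ functions $f(\lambda,\h)$, defined for $\lambda$ in an open subset of $\C^d$ and for small $\h\in\C\setminus\{0\}$, which are holomorphic in $\lambda$ and satisfy
\[
\partial_{\bar\h}f=\O(e^{-S'/|\h|})\quad\text{for all }S'<S .
\]
The domain in $\lambda$ may be shrunk in each operation. We write $f(\lambda,0)$ for the limit as $\h\to0$. The following lemma is a special case of Dyn'kin's theory \cite{Dy}.

\begin{lemma}\label{lem:dynkin}
Every $f\in\G_S$ has an expansion $\sum f_n(\lambda)\h^n$ such that, for all $S'<S$,
\[
|f_n|\leq C\,n!/S'^n,\qquad\Bigl|f-\sum_{n<N}f_n\h^n\Bigr|\leq C\,N!\,(|\h|/S')^N .
\]
In particular $f=\O(e^{-S'/|\h|})$ if the expansion vanishes. Conversely, every series of holomorphic functions with $|f_n|\leq Cn!/S^n$ is the expansion of an element of $\G_S$.

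The class $\G_S$ is stable under products, under derivation, composition and inversion in $\lambda$, and under division by an element with nonvanishing leading term. It is also stable under $f\mapsto(f-f_0)/\h$, and under $\h\mapsto\h e^{\tau(\h)}$ for $\tau$ holomorphic with $\tau(0)=0$.
\end{lemma}
\begin{proof}
By the Cauchy-Green formula, $f$ is the sum of a function holomorphic in $\h$ and of $\frac1\pi\int\partial_{\bar\h}f(z)(\h-z)^{-1}dL(z)$, where $dL$ is the Lebesgue measure on a small disc. Expand the kernel in powers of $\h/z$ and use $|z|^{-N}e^{-S'/|z|}\leq N!/S'^N$. This gives the estimates. For the converse, take $f=\sum f_n\h^n\chi_0(n-S/|\h|)$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and use Stirling's formula. The stability properties follow from the chain rule and from Cauchy's estimates in $\lambda$.
\end{proof}

\begin{lemma}[From Real to Complex Parameters]\label{lem:hartogs}
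Let $f_n$ be holomorphic in a fixed neighbourhood of $0\in\C^d$, with $|f_n|\leq C^{n+1}$. Suppose that $\limsup|f_n(\lambda)|^{1/n}\leq\varrho$ for every real $\lambda$ near $0$. Then, for each $\varrho'>\varrho$, we have $|f_n|\leq C'\varrho'^n$ in a complex neighbourhood of $0$ independent of $n$.
\end{lemma}
\begin{proof}
The functions $g_n=\frac1n\log|f_n|$ are plurisubharmonic and uniformly bounded above. Let $\varpi_z$ be the harmonic measure at $z$ of a small disc slit along a real segment centred at $0$. Then $g_n(\lambda)\leq\int g_n\,d\varpi_{\lambda_1}\cdots d\varpi_{\lambda_d}$. The mass that $\varpi_z$ gives to the segment tends to $1$ as $z\to0$. By Fatou's lemma, $\limsup g_n\leq\frac12\log(\varrho\varrho')$ at every point of a complex neighbourhood of $0$. Hartogs' lemma \cite[Theorem 1.6.13]{Ho1}, in its plurisubharmonic form, makes the bound locally uniform.
\end{proof}

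\end{document}
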